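\documentclass[a4paper, oneside]{article}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof that the Lyapunov exponents of reversible cellular automata are uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopra proved that no algorithm separates the reversible cellular automata on full shifts with right Lyapunov exponent $2$ from those with exponent at most $\frac{5}{3}$. In particular these exponents cannot be computed to a prescribed accuracy. We give a short proof of this theorem, with $1$ in place of $\frac{5}{3}$. Like the original proof, it starts from the undecidability of the tiling problem for $2$-way deterministic tile sets. Our automaton adds five bits to each tile: four of them evolve by two explicit recurrences and decide where the fifth is swapped with its neighbor. The analysis consists of one induction for each recurrence and a counting argument.
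\end{abstract}

\noindent\textbf{Keywords:} Reversible cellular automata, Lyapunov exponents, Wang tiles, Undecidability

\section{Introduction}

A one-dimensional cellular automaton (CA) repeatedly rewrites an infinite row of symbols, using the same local rule at every position. If two rows differ only far to the left of the origin, then some time must pass before the difference becomes visible at the origin. The right Lyapunov exponent is the greatest asymptotic speed at which such a difference can advance. Lyapunov exponents of CA were introduced by Shereshevsky~\cite{She92}, and they yield upper bounds on entropy~\cite{She92,Tis00}.

The topological entropy of a CA cannot be computed from its local rule~\cite{HKC92}, and Hotanen~\cite{Hot23} showed that its vanishing is undecidable even for reversible CA. For Lyapunov exponents, Kopra~\cite{Kop19,Kop20} proved undecidability with a fixed gap, which also rules out approximation: reversible CA on full shifts with right exponent $2$ cannot be distinguished algorithmically from those with right exponent at most $\frac{5}{3}$. His proof, the only one known to us, has three stages. First, Lukkarila's undecidable tiling problem~\cite{Luk10} is reduced to a local immortality problem along a slanted line, using arrow tiles, a three-state layer and a case analysis around an arrow closest to the line. Second, the gap is produced on a sofic shift by a single particle, which has two speeds and builds and removes walls. Third, this system is transferred to a full shift by the conveyor belts of Guillon and Salo~\cite{GS17}.

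We reduce the same tiling problem to the gap problem in one step. The strategy remains Kopra's: a fast signal should be able to run for a long time only next to a large correctly tiled region, and each interruption should cost it time proportional to the preceding run. Two changes make the proof short. To detect tiling errors we use a recurrence in which a new error is combined with earlier ones by a logical OR. The two cannot cancel, so arrows and case analysis are not needed. To delay the signal we let it be a passive bit, carried by swaps whose positions are dictated by a linear recurrence. The recurrence itself forces a pause after every run. The carried bits influence nothing, so every cell may hold one, and there is no need for walls, sofic shifts or conveyor belts. The resulting bound is $1$ instead of $\frac{5}{3}$. Kopra states this value for his own construction, without proof, in a footnote of~\cite{Kop20}.

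Several ingredients are borrowed. The passage from tiles to reversible CA and the idea of reporting tiling errors to a line are found in~\cite{Luk10}. Our error-detecting layer descends from the three-state layer in~\cite[Lemma~3.7]{Kop20}, whose nonzero digits reach the line either forward or backward in time. Both recurrences are made reversible by Fredkin's second-order method (see~\cite{TM90}), and letting one layer control a layer of bits is a standard device (see e.g.~\cite{Kari94}).

\section{Preliminaries}

For a finite alphabet $A$, the \emph{full shift} $A^\Z$ consists of all \emph{configurations} $x=(x[i])_{i\in\Z}$. A configuration over a product alphabet is written as a tuple of \emph{layers}. On $\{0,1\}$ we write $\oplus$ for addition modulo $2$ and $\vee$ for the maximum.

\begin{definition}
A map $F:A^\Z\to A^\Z$ is a \emph{cellular automaton} of radius $\rho$ if $F(x)[i]=f(x[i-\rho],\dots,x[i+\rho])$ for some \emph{local rule} $f:A^{2\rho+1}\to A$. It is \emph{reversible} if it is a bijection. In that case the \emph{space-time diagram} of $x$ assigns the symbol $F^t(x)[i]$ to each point $(i,t)\in\Z^2$. We call $i$ the position and $t$ the time.
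\end{definition}

\begin{definition}
Let $\Lambda_n^+(x,F)$ be the least integer $s\geq 0$ such that every $y$ agreeing with $x$ at all positions $i\geq -s$ satisfies $F^t(y)[j]=F^t(x)[j]$ for all $j\geq 0$ and $1\leq t\leq n$. The \emph{right Lyapunov exponent} of $F$ is
\[\lambda^+(F)=\lim_{n\to\infty}\frac{1}{n}\max_{x\in A^\Z}\Lambda_n^+(x,F).\]
\end{definition}

The limit exists by subadditivity. If $F$ has radius $\rho$, then $\Lambda_n^+(x,F)\leq\rho n$ and so $\lambda^+(F)\leq\rho$.

\section{Tilings and Reversible Automata}

This section states the one external result that we use and translates it, in the usual way, into the language of CA.

\begin{definition}
A \emph{tile set} over a finite set of colors $C$ is a set $T\subseteq C^4$. A tile $\tau=(\tau_N,\tau_E,\tau_S,\tau_W)$ is viewed as a unit square with these colors on its north, east, south and west sides. A \emph{valid tiling} places a tile of $T$ at each point of $\Z^2$ so that touching sides have equal colors. The set $T$ is \emph{$2$-way deterministic} if both $\tau\mapsto(\tau_N,\tau_E)$ and $\tau\mapsto(\tau_S,\tau_W)$ are injective on $T$.
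\end{definition}

\begin{theorem}[{Lukkarila \cite[Theorem 4.2.1]{Luk10}}]\label{tiling}
No algorithm decides whether a given $2$-way deterministic tile set has a valid tiling.
\end{theorem}

Fix such a tile set $T$. Put $D=C^2$ and $B=\{(\tau_N,\tau_E)\mid\tau\in T\}$, and identify each element of $B$ with the tile it determines. Extend the injection $(\tau_N,\tau_E)\mapsto(\tau_S,\tau_W)$ from $B$ to a permutation $u\mapsto(\pi_1(u),\pi_2(u))$ of $D$, and define $G:D^\Z\to D^\Z$ by
\[G(c)[i]=\bigl(\pi_1(c[i]),\,\pi_2(c[i+1])\bigr).\]
This CA permutes the symbols and then shifts one layer, so it is reversible.

\begin{lemma}\label{squares}
If $T$ has a valid tiling, then some space-time diagram of $G$ uses only symbols of $B$. Otherwise there is $M\geq 1$ such that every $M\times M$ square in every space-time diagram of $G$ contains a symbol outside $B$.
\end{lemma}
\begin{proof}
Given an array of tiles $c_t[i]\in B$, place $c_t[i]$ at $(i,-i-t)$. The north and east neighbors of $c_{t+1}[i]$ are then $c_t[i]$ and $c_t[i+1]$, so the tiling is valid exactly when $c_{t+1}=G(c_t)$ for all $t$. Thus valid tilings correspond to space-time diagrams over $B$. If there are arbitrarily large squares over $B$ in space-time diagrams, then centering them at the origin and passing to a convergent subsequence gives a whole diagram over $B$.
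\end{proof}

\section{Gates and Moving Bits}

In this section we build a reversible CA $F$ on top of $G$ and prove two lemmas about it.

Let $\beta:D\to\{0,1\}$ be $0$ on $B$ and $1$ outside $B$. The \emph{control automaton} $H$ has alphabet $D\times\{0,1\}^4$. It maps $(c_t,a_{t-1},a_t,r_{t-1},r_t)$ to $(c_{t+1},a_t,a_{t+1},r_t,r_{t+1})$, where $c_{t+1}=G(c_t)$ and
\begin{align}
a_{t+1}[i]&=a_{t-1}[i-1]\oplus\bigl(a_t[i+1]\vee\beta(c_t[i+1])\bigr),\label{alarm}\\
r_{t+1}[i]&=r_{t-1}[i-1]\oplus r_t[i].\label{rail}
\end{align}
It is reversible, because we can recover $c_t$ by $G^{-1}$ and then solve for $a_{t-1}$ and $r_{t-1}$. For a configuration $z$ we write $H^t(z)=(c_t,a_{t-1},a_t,r_{t-1},r_t)$ for all $t\in\Z$.

\begin{definition}
A point $(i,t)$ is a \emph{gate} of $z$ if
\[a_{t-1}[i]=a_t[i]=0\quad\mbox{and}\quad (r_{t-1}[i],\,r_t[i],\,r_t[i+1])=(1,0,1).\]
\end{definition}

The points $(i,t)$ and $(i+1,t)$ are never both gates, since they require different values of $r_t[i+1]$. We may therefore add a \emph{data layer} $d\in\{0,1\}^\Z$ and define
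\[F(z,d)=(H(z),d'),\]
where $d'$ is obtained by swapping $d[i]$ and $d[i+1]$ for every gate $(i,0)$ of $z$. This is a radius-$1$ CA on the full shift over $D\times\{0,1\}^5$. To invert it, recover $z$ and repeat the same swaps.

We follow the data bits as individual objects along an orbit of $F$. The bit at position $i$ at time $t$ \emph{steps right} if $(i,t)$ is a gate, \emph{steps left} if $(i-1,t)$ is a gate, and \emph{rests} otherwise. A sequence of $L\geq1$ consecutive right steps is a \emph{run} of length $L$. In both proofs below we translate space and time so that the run starts at $(0,0)$. Then
\begin{equation}\label{run}
(i,i)\mbox{ is a gate for }0\leq i<L.
\end{equation}
The idea is that a run forces $a$ to vanish on a triangle before it and $r$ to vanish on a triangle after it, as in Figure~\ref{triangles}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=-0.55cm]
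\fill[black!10] (0,0)--(4,2)--(4,4)--cycle;
\fill[black!25] (0,0)--(4,4)--(4,8)--cycle;
\draw[very thick,->] (0,0)--(4,4)--(4,8);
\node at (3.3,2.35) {$a=0$};
\node at (3.2,4.7) {$r=0$};
\node[left] at (0,0) {$(0,0)$};
\node[right] at (4,2) {$(L,L/2)$};
\node[right] at (4,4) {$(L,L)$};
\node[right] at (4,8) {$(L,2L)$};
\end{tikzpicture}
\caption{A run of length $L$ and the pause that follows it, with time increasing downward. Apart from its boundary, the upper triangle is correctly tiled and the lower triangle contains no gates.}
\label{triangles}
\end{figure}

\begin{lemma}\label{bounded}
If $T$ has no valid tiling, then there is $N$ such that all runs in all orbits of $F$ have length at most $N$.
\end{lemma}
\begin{proof}
Assume \eqref{run} and let $\Delta=\{(i,t)\mid 0\leq t\leq i\leq 2t,\ i<L\}$. We show by induction on $i$ that $a_t[i]=0$ on $\Delta$. If $i=t$ or $i=t+1$, this holds because $(i,i)$ is a gate. If $i\geq t+2$, then $(i-1,t+1)$ and $(i-2,t-1)$ also lie in $\Delta$, and \eqref{alarm} gives
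\[a_t[i]\vee\beta(c_t[i])=a_{t+1}[i-1]\oplus a_{t-1}[i-2]=0.\]
This completes the induction, and it also shows that $c_t[i]\in B$ at all points of $\Delta$ with $i\geq t+2$. Take $M$ from Lemma~\ref{squares}. If $L>4M$, these points include the square $3M<i\leq 4M$, $2M\leq t<3M$, which is impossible. Hence $N=4M$ works.
\end{proof}

\begin{lemma}\label{pause}
After a run of length $L$, a data bit either steps right again immediately or rests for the next $L$ steps.
\end{lemma}
\begin{proof}
Assume \eqref{run}. We show by induction on $i$ that
\begin{equation}\label{constant}
r_i[i]=r_{i+1}[i]=\dots=r_{2i}[i]\qquad\mbox{for }0\leq i\leq L.
\end{equation}
This is trivial for $i=0$. If it holds for some $i<L$, then the common value is $0$, because $(i,i)$ is a gate. By \eqref{rail} we get $r_{t+1}[i+1]=r_t[i+1]$ for $i+1\leq t\leq 2i+1$, which is the claim for $i+1$.

A gate $(i,t)$ needs $r_{t-1}[i]=1$ and $r_t[i]=0$. So \eqref{constant} for $i=L-1$, where the common value is $0$, excludes the gates $(L-1,t)$ with $L\leq t<2L$. For $i=L$ it excludes the gates $(L,t)$ with $L<t\leq 2L$. The bit is at position $L$ at time $L$. Unless $(L,L)$ is a gate, it therefore stays there until time $2L$.
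\end{proof}

\section{Uncomputability of Lyapunov Exponents}

We can now prove the main result. Since $1\leq\frac{5}{3}$ and full shifts are sofic, it contains both Theorem~4.1 and Theorem~4.2 of~\cite{Kop20}.

\begin{theorem}\label{main}
No algorithm decides, given a reversible radius-$2$ CA on a full shift whose right Lyapunov exponent is either at most $1$ or equal to $2$, which of the two cases holds.
\end{theorem}
\begin{proof}
The CA $F^2$ is reversible, has radius $2$, and its local rule can be computed from $T$. By Theorem~\ref{tiling} it suffices to show that $\lambda^+(F^2)=2$ if $T$ has a valid tiling and $\lambda^+(F^2)\leq 1$ if it has none.

\medskip
\emph{Suppose that $T$ has a valid tiling.} We choose $z=(c_0,a_{-1},a_0,r_{-1},r_0)$ as follows. By Lemma~\ref{squares}, take $c_0$ with $c_t[i]\in B$ for all $i,t\in\Z$. Let $a_{-1}$ and $a_0$ be identically zero, so that by \eqref{alarm} every $a_t$ is identically zero. Let $r_{-1}$ and $r_0$ each contain a single $1$, at positions $0$ and $1$ respectively. Reading \eqref{rail} as $r_{t-1}[i-1]=r_t[i]\oplus r_{t+1}[i]$, we see by downward induction that the leftmost $1$ of $r_t$ is at position $t+1$ for every $t\leq 0$. Hence $(t,t)$ is a gate of $z$ for every $t\leq 0$.

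Let $x=(H^{-2n}(z),d)$, with $d$ arbitrary. In $2n$ steps these gates carry the data bit at position $-2n$ to the origin, so flipping that bit changes $F^{2n}(x)[0]$. Thus $\Lambda_n^+(x,F^2)\geq 2n$. As $F^2$ has radius $2$, we get $\lambda^+(F^2)=2$.

\medskip
\emph{Suppose that $T$ has no valid tiling,} and take $N$ from Lemma~\ref{bounded}. Fix a configuration $x$, a time $m\geq 1$ and a position $j\geq 0$. Let $p_0,\dots,p_m=j$ be the successive positions of the data bit that is at $j$ at time $m$. Group its right steps between times $t$ and $m$ into runs that are maximal within this interval. By Lemma~\ref{pause}, each run except the last is followed by at least as many rests before the next run begins. These runs therefore have total length at most $(m-t)/2$, and the last run has length at most $N$. Since $p_m\geq0$, it follows that
\begin{equation}\label{path}
p_t\geq -\frac{m-t}{2}-N\qquad\mbox{for }0\leq t\leq m.
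\end{equation}

The only terms in the rule of $H$ that look to the left go one cell to the left and two time steps back. Hence both $H(z)[i]$ and $H^2(z)[i]$ depend only on positions $\geq i-1$ of $z$. Consequently, for $t\geq0$, the symbol $H^t(z)[i]$ and whether $(i,t)$ is a gate depend only on positions $\geq i-(t+1)/2$ of $z$.

Now let $y$ agree with $x$ at all positions $\geq -m/2-N-1$. By the previous paragraph, the control layers of $F^m(x)$ and $F^m(y)$ agree at $j$. For $0\leq t<m$, the position $p_t$ is determined by $p_{t+1}$ and by which of $(p_{t+1}-1,t)$ and $(p_{t+1},t)$ are gates. The answer is the same for $x$ and $y$, because \eqref{path} gives
\[p_{t+1}-1-\frac{t+1}{2}\geq-\frac{m}{2}-N-1.\]
Tracing back from $(j,m)$ thus leads to the same position $p_0$ in both orbits, and $x[p_0]=y[p_0]$ by \eqref{path}. Therefore $F^m(x)[j]=F^m(y)[j]$. Applying this to $m=2,4,\dots,2n$ and all $j\geq 0$ gives $\Lambda_n^+(x,F^2)\leq n+N+1$ for every $x$, so $\lambda^+(F^2)\leq 1$.
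\end{proof}

An approximation with error at most $\frac{1}{3}$ would tell the two cases apart, which gives the following.

\begin{corollary}[{Kopra \cite[Corollary 4.3]{Kop20}}]
The right Lyapunov exponent of a reversible CA on a full shift cannot be computed from its local rule to within a given rational error $\epsilon>0$.
\end{corollary}

\section{Conclusions}

We have obtained Kopra's theorem from two recurrences and a layer of swaps. In the absence of a valid tiling, recurrence \eqref{alarm} bounds the lengths of runs. The bound $N$ depends on the tile set, but recurrence \eqref{rail} ensures that it enters the estimate for $\Lambda_n^+$ only as an additive constant. This is why the gap is the same for all tile sets.

The alphabet of $F$ grows with $T$, so the construction as it stands does not answer the question in~\cite{Kop20} about a fixed full shift. Also, the layer $r$ has non-periodic orbits whether or not $T$ has a valid tiling, and we do not know if the slow case can be made completely trivial.

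\begin{problem}
Can an algorithm separate the reversible CA of finite order on full shifts from those whose right Lyapunov exponent is at least $1$?
\end{problem}

\end{document}
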